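\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\NIL}{NIL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

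\begin{document}

\title{Generic nilpotent matrix polynomials with fixed grade and the components of the nilpotent bicone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the irreducible components of the set of $n\times n$ complex nilpotent matrix polynomials of grade $d$, and of its subsets with skew-symmetric or Hamiltonian coefficients. For general matrices, the components correspond to the score sequences of tournaments in which any two of $n$ players meet $d$ times. For a classical simple Lie algebra, they correspond to the dominant weights of the irreducible representation of the Langlands dual algebra with highest weight $d\rho^\vee$. The case of pencils ($d=1$) gives the components of the nilpotent bicone of every classical Lie algebra. The same rule fails in type $G_2$.
\end{abstract}

\section{Introduction}

Sets of matrix pencils and matrix polynomials defined by a bound on the rank can be described as unions of closures of a few generic families, labelled by minimal indices. This was done for singular pencils in \cite{Wat}, for pencils of bounded rank in \cite{DD08,DDL}, and for structured polynomials in \cite{DmDo,DDD}. Much less is known when the rank bound is replaced by nilpotency, although linear spaces of nilpotent matrices are a classical subject \cite{Ger,MOR}. The pencil
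\begin{equation}\label{example}
\begin{bmatrix}0&1&0\\ \lambda&0&1\\ 0&-\lambda&0\end{bmatrix}
\end{equation}
is nilpotent for every $\lambda$, and no constant similarity makes it triangular. How many families of such pencils are there in each size?

For a reductive Lie algebra $\g$, the variety of nilpotent pencils with coefficients in $\g$ is called the \emph{nilpotent bicone}. Charbonnel and Moreau \cite{CM} proved that it is a complete intersection and computed its dimension. It follows that the triangularizable pencils form one of its irreducible components, which confirms a conjecture of Kraft and Wallach. Partial information on the other components is also given in \cite{CM}. As far as we know, the problem of classifying or counting them has remained open, even for $\g=\mathfrak{sl}_n$.

We solve this problem for all classical Lie algebras, and for polynomials of any grade $d$, that is, of degree at most $d$. For general matrices the answer is as follows. Let $\gamma_k$ be the sum of the right minimal indices of $P(\lambda)^k$, and let $\gamma_0=0$. For a generic member $P$ of a component, the numbers
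\[
s_k=d(k-1)+\gamma_k-\gamma_{k-1},\qquad k=1,\dots,n,
\]
are the scores of a tournament in which any two of $n$ players meet $d$ times. Every score sequence comes from exactly one component. Thus the nilpotent bicone of $\mathfrak{sl}_n$ has $1,2,4,9,22,59,167$ components for $n=2,\dots,8$, and \eqref{example} corresponds to the cyclic tournament with three players.

One step of our proof resembles the argument of Dmytryshyn and Dopico \cite{DmDo} for skew-symmetric polynomials of bounded rank. They consider an object that no structure-preserving perturbation can make more generic, and deduce that a list of degrees attached to it is balanced. We reach a similar conclusion for a different list. We allow the entries of a nilpotent matrix to have different degree bounds, obtain irreducible families, and prove that the generic bounds in each family are all equal. The linearizations of \cite{DmDo} do not preserve nilpotency; our perturbations come from deformations of bundles on the projective line.

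In that language nilpotent matrix polynomials belong to a global nilpotent cone, and Section \ref{sec:upper} adapts known arguments. The dimension count is the isotropy argument of Laumon \cite{Lau} and Ginzburg \cite{Gin}; for $d=1$ its conclusion is the theorem of \cite{CM}. Strata labelled by the degrees of a flag are used in \cite{Lau,CL,Boz}. In these works the underlying bundle is allowed to vary, whereas a stratum contains matrix polynomials only if its generic bundle is \emph{trivial}. Proving this triviality is our main contribution. For smooth and for nodal spectral curves, the corresponding question is treated in \cite{Bea} and \cite{Izo}, and the answer in \cite{Izo} involves orientations of a graph.

The restriction to classical algebras in our main theorem cannot simply be removed. For the five exceptional algebras we obtain only an upper bound on the number of components, and we show that it is not attained for the bicone of $G_2$.

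Section \ref{sec:prelim} collects the background and defines the type of a nilpotent polynomial. In Section \ref{sec:upper} we show that each type gives at most one component. Section \ref{sec:patterns} studies generic degree bounds. The main result, Theorem \ref{main}, is proved in Section \ref{sec:main}, and Section \ref{sec:concl} lists the remaining questions. We work over $\C$ and assume $d\ge1$. ``Almost all $z$'' means all but finitely many $z\in\C$.

\section{Preliminaries on nilpotent matrix polynomials}\label{sec:prelim}

Let $\g$ be a simple Lie algebra of rank $\ell$ with $N$ positive roots, and let $G$ be its simply connected group. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\fb$ be the Lie algebra of $B$ and $\fn$ its nilradical. We write $\alpha_1,\dots,\alpha_\ell$ for the simple roots, $Q^\vee=\bigoplus\mathbb Z\alpha_i^\vee$ for the coroot lattice, and $\rho^\vee$ for the coweight with $\alpha_i(\rho^\vee)=1$ for all $i$. We fix a nondegenerate invariant form $(\cdot,\cdot)$ on $\g$; for $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ and $\mathfrak{so}_n$ it is $\tr(XY)$. The centralizer of $e\in\g$ is $\fz(e)=[\g,e]^\perp$. Define
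\[
\NIL_d(\g)=\Big\{P(\lambda)=\sum_{i=0}^d\lambda^iA_i:\ A_i\in\g,\ P(z)\text{ is nilpotent for all }z\in\C\Big\}.
\]
The nilpotent bicone is $\NIL_1(\g)$. For a reductive algebra this variety is the product of those of the simple factors, so nothing is lost by taking $\g$ simple.

\begin{theorem}[\cite{Kos,CMc,Pan}]\label{lie}
\leavevmode
\begin{enumerate}
\item[(a)] The nilpotent elements of $\g$ are the common zeros of $\ell$ homogeneous polynomials whose degrees add up to $N+\ell$. They form finitely many orbits. The regular orbit has dimension $2N$, and the others have smaller dimension.
\item[(b)] A regular nilpotent element $e$ lies in a unique Borel subalgebra $\fb_e$. An element of $\fn$ is regular if and only if all its simple root components are nonzero. These elements form one $B$-orbit.
\item[(c)] For each nilpotent orbit $O$ there are a parabolic subgroup $R$, with Lie algebra $\fr$, and an $R$-stable subspace $\fm\subset\fr^\perp$, such that $G\times^R\fm\to\overline O$ is an isomorphism over $O$. For $e\in\fm\cap O$ we have $[\fr,e]=\fm$ and $\fz(e)\subset\fr$. For the regular orbit, $R=B$ and $\fm=\fn$.
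\end{enumerate}
\end{theorem}

If $F$ is a principal bundle on $\PP$ and $M$ is a representation of its structure group, then $M_F$ is the associated vector bundle and $M_F(k)=M_F\otimes\cO(k)$. We identify polynomials of grade $k$ with sections of $\cO(k)$.

\begin{theorem}[\cite{Gro,Ram}]\label{groth}
Every $G$-bundle on $\PP$ is isomorphic to the bundle $E_\nu$ induced from $\cO(1)$ by a unique dominant $\nu\in Q^\vee$. The group $\Aut(E_\nu)$ is connected. Its classifying stack is a locally closed substack of the stack of $G$-bundles, and it is open for $\nu=0$. The analogous statements hold for vector bundles, which are direct sums of line bundles.
\end{theorem}

In particular, a family of bundles over a smooth irreducible base of finite type is \'etale locally constant on a dense open subset. On that subset its Kodaira--Spencer map is zero.

Suppose that $P\in\NIL_d(\g)$ and that $P(z)$ is a regular nilpotent element for almost all $z$. The map $z\mapsto\fb_{P(z)}$ extends to a morphism $\PP\to G/B$. This is a reduction $F$ of the trivial $G$-bundle to $B$, and $P\in H^0(\fn_F(d))$. Define the \emph{type} $\gamma=\sum\gamma_i\alpha_i^\vee\in Q^\vee$ of $F$, and of $P$, by
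\begin{equation}\label{type}
\deg(\C_\chi)_F=-\chi(\gamma)\qquad\text{for every character $\chi$ of $B$.}
\end{equation}
For a fundamental weight $\chi$, the line bundle in \eqref{type} is a subbundle of a trivial bundle, so $\gamma_i\ge0$. The image of $P$ in $(\fn/[\fn,\fn])_F(d)$ consists of nonzero sections
\[
\sigma_i\in H^0\big(\cO(d-\alpha_i(\gamma))\big),\qquad i=1,\dots,\ell.
\]
Hence
\begin{equation}\label{adm}
\gamma_i\ge0\quad\text{and}\quad\alpha_i(\gamma)\le d\qquad\text{for }i=1,\dots,\ell.
\end{equation}
We call $\gamma\in Q^\vee$ \emph{admissible} if it satisfies \eqref{adm}, and denote by $\NIL_d^\gamma(\g)$ the set of polynomials of type $\gamma$.

Condition \eqref{adm} says that $d\rho^\vee-\gamma$ is dominant and lies below $d\rho^\vee$ in the dominance order. Equivalently, it is a dominant weight of the irreducible representation of the Langlands dual algebra with highest weight $d\rho^\vee$. In particular, there are finitely many admissible types.

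The next lemma describes first-order perturbations.

\begin{lemma}\label{tangent}
Let $O,R,\fm$ be as in Theorem \ref{lie}(c). Let $F$ be a reduction of a $G$-bundle $E$ to $R$, and let $\varphi\in H^0(\fm_F(d))$ take values in $O$ at almost all points. Consider the subsheaf
\[
\cT=[\g_E,\varphi]+\fm_F(d)\subset\g_E(d).
\]
\begin{enumerate}
\item[(a)] With $E$ fixed, the scheme of all pairs $(F,\varphi)$ has tangent space $H^0(\cT)$, and the derivative of $(F,\varphi)\mapsto\varphi$ is the inclusion in $H^0(\g_E(d))$. If $\varphi(z)\in O$, the fibre $\cT|_z$ maps isomorphically onto $[\g,\varphi(z)]$.
\item[(b)] There is a skew-symmetric form $\omega:\cT\otimes\cT\to\cO(d)$ with
\begin{equation}\label{omega}
\omega([X,\varphi],\tau)=(X,\tau).
\end{equation}
It is nondegenerate at the points where $\varphi(z)\in O$.
\item[(c)] If $O$ is the regular orbit, then $\cT/\fn_F(d)\cong(\g/\fb)_F$, and $\omega$ is nondegenerate at every point of $\PP$.
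\end{enumerate}
\end{lemma}

\begin{proof}
A pair $(F,\varphi)$ is a section of a bundle over $\PP$ with fibre $G\times^R\fm$. The vertical tangent bundle along this section is
\[
\big(\g_E\oplus\fm_F(d)\big)\big/\{(X,-[X,\varphi]):X\in\fr_F\}.
\]
The map $(X,Y)\mapsto[X,\varphi]+Y$ sends it onto $\cT$. By Theorem \ref{lie}(c), this map is injective on the fibres where $\varphi(z)\in O$. So it is injective as a map of sheaves, which proves (a).

At those points \eqref{omega} defines the usual symplectic form on $[\g,\varphi(z)]$. The subspace $\fm=[\fr,\varphi(z)]$ is isotropic, because $(\fr,\fm)=0$. Thus, for local sections $\tau_i=[X_i,\varphi]+Y_i$,
\[
\omega(\tau_1,\tau_2)=([X_1,X_2],\varphi)+(X_1,Y_2)-(X_2,Y_1).
\]
The right-hand side has no poles, which proves (b). In the regular case it pairs the isotropic subbundle $\fn_F(d)$ perfectly with the quotient $(\g/\fb)_F$. This proves (c).
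\end{proof}

\section{Generic nilpotent polynomials of a given type}\label{sec:upper}

In this section $\g$ is any simple Lie algebra. We first show that the polynomials that have a type are dense in $\NIL_d(\g)$.

\begin{lemma}\label{dim}
Every irreducible component $Z$ of $\NIL_d(\g)$ has dimension $(d+2)N$. For a generic $P\in Z$, the nilpotent element $P(z)$ is regular for almost all $z$.
\end{lemma}

\begin{proof}
By Theorem \ref{lie}(a), $\NIL_d(\g)$ is defined by $d(N+\ell)+\ell$ equations in a space of dimension $(d+1)(2N+\ell)$. Hence $\dim Z\ge(d+2)N$.

Let $O$ be the orbit containing $P(z)$ for generic $(P,z)\in Z\times\C$. By Theorem \ref{lie}(c), a generic $P\in Z$ defines a rational map $\PP\dashrightarrow G/R$. It extends to a morphism, so $P$ comes from a pair $(F,P)$ as in Lemma \ref{tangent}, with $E$ trivial. The scheme of such pairs is a countable union of schemes of finite type, so one of its irreducible subvarieties dominates $Z$. By generic smoothness, $\dim Z\le\dim H^0(\cT)$ for some such pair.

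Choose distinct $z_1,\dots,z_{d+2}\in\C$ with $P(z_j)\in O$. Evaluation at these points embeds $H^0(\cT)$ in $\bigoplus_j\cT|_{z_j}$. For $\tau_1,\tau_2\in H^0(\cT)$, the polynomial $\omega(\tau_1,\tau_2)$ has degree at most $d$. Therefore
\[
\sum_{j=1}^{d+2}\frac{\omega(\tau_1,\tau_2)(z_j)}{\prod_{i\ne j}(z_j-z_i)}=0.
\]
So $H^0(\cT)$ is an isotropic subspace of a symplectic space of dimension $(d+2)\dim O$. We obtain
\[
(d+2)N\le\dim Z\le\tfrac12(d+2)\dim O\le(d+2)N,
\]
and $O$ is the regular orbit.
\end{proof}

Fix an admissible $\gamma$. A \emph{flagged pair of type $\gamma$} consists of a $B$-bundle $F$ on $\PP$ satisfying \eqref{type} and a section $\varphi\in H^0(\fn_F(d))$ whose simple root components $\sigma_1,\dots,\sigma_\ell$ are all nonzero. The induced $G$-bundle $E$ is no longer required to be trivial. The $B$-bundles satisfying \eqref{type} form an algebraic stack of finite type, and hence so do the flagged pairs. We denote the latter stack by $\fS_\gamma$.

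By the deformation theory of a bundle with a section \cite{BR}, the infinitesimal automorphisms, the first-order deformations and the obstructions of $(F,\varphi)$ are given by the hypercohomology groups $\mathbb H^0$, $\mathbb H^1$ and $\mathbb H^2$ of the complex
\[
\cL=\big[\,\fb_F\xrightarrow{\ [\,\cdot\,,\varphi]\ }\fn_F(d)\,\big],
\]
placed in degrees $0$ and $1$.

\begin{lemma}\label{irr}
The stack $\fS_\gamma$ is nonempty, smooth and irreducible, of dimension $dN-\ell$.
\end{lemma}

\begin{proof}
The map in $\cL$ is surjective at almost all points, so its cokernel is a torsion sheaf. Thus $\mathbb H^2(\cL)=0$, and $\fS_\gamma$ is smooth. Since $\deg\fb_F=\deg\fn_F$, its dimension is $\chi(\fn_F(d))-\chi(\fb_F)=dN-\ell$.

Call a pair \emph{split} if $F$ is induced from a $T$-bundle and $\varphi=\sum\sigma_i$ lies in the sum of the simple root spaces. The $T$-bundle is determined by $\gamma$, and the $\sigma_i$ are arbitrary nonzero polynomials of grades $d-\alpha_i(\gamma)\ge0$. So the split pairs form a nonempty connected family.

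Conjugation by $\rho^\vee(t)$, an element of the adjoint torus, is an automorphism of $B$ for $t\ne0$. It extends to $t=0$ as the projection $B\to T$. The compatible map $t^{-1}\mathrm{Ad}\,\rho^\vee(t)$ on $\fn$ extends to $t=0$ as the projection onto the simple root spaces. Applying these maps to the transition functions of $F$ and to $\varphi$ joins any flagged pair to a split one. Hence $\fS_\gamma$ is connected. Being smooth, it is irreducible.
\end{proof}

\begin{theorem}\label{upper}
The irreducible components of $\NIL_d(\g)$ are the closures of the nonempty sets $\NIL_d^\gamma(\g)$, with $\gamma$ admissible. Different types give different components.
\end{theorem}

\begin{proof}
An element of $\NIL_d^\gamma(\g)$ is the same as a flagged pair of type $\gamma$ together with a trivialization of $E$. These data form a principal $G$-bundle over the open substack of $\fS_\gamma$ where $E$ is trivial. By Lemma \ref{irr}, $\NIL_d^\gamma(\g)$ is therefore either empty or an irreducible constructible set of dimension $dN-\ell+\dim G=(d+2)N$. These sets are disjoint, so the nonempty ones have distinct closures. Lemma \ref{dim} completes the proof.
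\end{proof}

It remains to decide which admissible types occur. This is not automatic.

\begin{proposition}\label{G2}
In type $G_2$ with $d=1$, the type $\gamma=\rho^\vee$ is admissible, but $\NIL_1^\gamma(\g)$ is empty.
\end{proposition}

\begin{proof}
Here $\rho^\vee\in Q^\vee$, so \eqref{adm} holds. In a flagged pair of this type the $\sigma_i$ are nonzero constants, so $\varphi$ is regular at every point of $\PP$. By Theorem \ref{lie}(b), $F$ reduces to the stabilizer of the line $\C e$, where $e$ is a sum of simple root vectors, one for each simple root. This stabilizer is
\[
\exp(\C e\oplus\C e_\theta)\rtimes\rho^\vee(\C^*),
\]
where $\theta=3\alpha_1+2\alpha_2$ is the highest root. The reduced bundle is given by a class in $H^1(\cO(-1)\oplus\cO(-5))$. Since $H^1(\cO(-1))=0$, the bundle $F$ reduces to $T\exp(\C e_\theta)$.

This group preserves the root space of $-\alpha_1$, because $\theta-\alpha_1$ is not a root. So $\g_E$ has a line subbundle of degree $\alpha_1(\gamma)=1$, and $E$ is not trivial.
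\end{proof}

\section{Preliminaries on generic degree bounds}\label{sec:patterns}

We keep an admissible $\gamma$ fixed. By Lemma \ref{irr} and Theorem \ref{groth}, there are a dominant $\nu\in Q^\vee$ and a dense open substack $\fS^\circ\subset\fS_\gamma$ on which $E\cong E_\nu$. Our aim is to prove that $\nu=0$ for classical $\g$.

We shrink $\fS^\circ$ so that the splitting type of $\cT$ is constant on it. For $\g=\mathfrak{so}_n$ we also make the splitting type of $(W^\perp/W)_F$ constant, for each of the finitely many $B$-stable isotropic subspaces $W\subset\C^n$, including $W=0$.

Let $\g=\bigoplus\g_j$ be the grading defined by $\nu$, so that $\g_{E_\nu}=\bigoplus\g_j\otimes\cO(j)$. A section of $\g_{E_\nu}(d)$ is a polynomial with values in $\g$ whose component in $\g_j$ has degree at most $d+j$. These are the unequal degree bounds mentioned in the introduction. We write $\g_{\ge k}=\bigoplus_{j\ge k}\g_j$.

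Let $\Lambda$ be the space of pairs $(F,\varphi)\in\fS^\circ$ together with an isomorphism $E\cong E_\nu$. It is a principal $\Aut(E_\nu)$-bundle over $\fS^\circ$, so it is smooth and irreducible. It is also an open subscheme of the scheme in Lemma \ref{tangent}(a). Thus its tangent spaces are the spaces $H^0(\cT)$, and locally in the Euclidean topology it is a submanifold of $H^0(\g_{E_\nu}(d))$. We denote its points by $\varphi$.

The main feature of the next proposition is that $\fu$ does not depend on $z$.

\begin{proposition}\label{key}
There exist $\varphi\in\Lambda$ and a subspace $\fu$, with $\g_{\ge2}\subset\fu\subset\g_{\ge1}$, that have the following properties. Put $\fq=\fu^\perp$, so that $\g_{\ge0}\subset\fq\subset\g_{\ge-1}$. For almost all $z$, the element $e=\varphi(z)$ is regular nilpotent and
\begin{enumerate}
\item[(a)] $\fz(e)\subset\fq\subset\g_{\ge0}+\fb_e$;
\item[(b)] every element of $e+\fu$ is nilpotent;
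\item[(c)] if $\g=\mathfrak{so}_n$, then $[e^k,x]\in\fu$ for all $x\in\g_{\ge2}$ and all odd $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define $\fu=\fu(\varphi)$ for every $\varphi\in\Lambda$, and choose $\varphi$ at the end.

\emph{Step 1: construction of $\fu$.} By Lemma \ref{tangent}(c), the inclusion of $\cL$ in the complex $[\g_E\to\cT]$, with differential $X\mapsto[X,\varphi]$, is a quasi-isomorphism. This gives an exact sequence
\[
\mathbb H^1(\cL)\longrightarrow H^1(\g_E)\longrightarrow H^1(\cT).
\]
The first map is the Kodaira--Spencer map of $E$, which is zero on $\fS^\circ$. So the second map is injective. The form $\omega$ identifies the dual of $\cT$ with $\cT(-d)$. By \eqref{omega}, the transpose of $\g_E\to\cT$ is then the inclusion $\cT(-d)\subset\g_E$. Serre duality gives
\begin{equation}\label{serre}
H^0(\cT(-d-2))=H^0(\g_E(-2)).
\end{equation}

Let $\cU$ be the sum of the summands of positive degree in a splitting of $\cT(-d)$. It is generated by the images of all maps $\cO(1)\to\cT(-d)$. As a subsheaf of $\g_E$, it lies in $\bigoplus_{j\ge1}\g_j\otimes\cO(j)$, and by \eqref{serre} it contains $\bigoplus_{j\ge2}\g_j\otimes\cO(j)$. A map $\cO(1)\to\g_1\otimes\cO(1)$ is a constant vector of $\g_1$. Hence $\cU$ is the subbundle defined by a constant subspace $\fu=\fu_1\oplus\g_{\ge2}$, with $\fu_1\subset\g_1$.

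\emph{Step 2: values of tangent vectors.} The form $\omega$ pairs the degrees $c$ and $d-c$ in the splitting type of $\cT$. Therefore the sum of the summands of degree at least $0$ is the $\omega$-orthogonal of the sum of those of degree at least $d+1$. The first sum is the subsheaf generated by $H^0(\cT)$, and the second is $\cU(d)$.

Suppose that $e=\varphi(z)$ is regular. Then $\fu\subset\cT|_z=[\g,e]$, so $\fz(e)\subset\fq$. By \eqref{omega},
\begin{equation}\label{values}
\{\tau(z):\tau\in H^0(\cT)\}=[\fq,e].
\end{equation}

\emph{Step 3: proof of (b).} Fix such a $z$. Near $\varphi$, the map $\Lambda\to\g$, $\psi\mapsto\psi(z)$, has constant rank, because the splitting type of $\cT$ is constant. So on a small neighbourhood of $\varphi$ it is a submersion onto a submanifold $C\subset\g$. Let $\Phi$ be its fibre over $e$.

For $\psi\in\Phi$, Step 2 gives $\fq(\psi)=\{X\in\g:[X,e]\in T_eC\}$. Thus $\fu(\psi)=\fu(\varphi)$ for all $\psi\in\Phi$. Take $y\in\fu(\varphi)$. For each $\psi\in\Phi$, the polynomial $(\lambda-z)y$ is a global section of $\cU(d)\subset\cT$ that vanishes at $z$. So this constant vector field is tangent to $\Phi$, and
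\[
\varphi(\lambda)+t(\lambda-z)y\in\Phi\qquad\text{for small }t.
\]
Nilpotency is a polynomial condition, so this expression is nilpotent for all $t$ and $\lambda$. It follows that $\varphi(w)+y$ is nilpotent for $w\ne z$, and by continuity for $w=z$.

\emph{Step 4: proof of (c).} For odd $k$ and $\psi$ near $\varphi$, we have
\[
\psi(z)^k\in\fz(\psi(z))\subset\fq(\psi)\subset\g_{\ge2}^\perp .
\]
Hence the function $\psi\mapsto\tr(x\psi(z)^k)$ vanishes near $\varphi$. Differentiating it and using \eqref{values}, we get $\tr(X[e^k,x])=\tr(x[X,e^k])=0$ for all $X\in\fq$. So $[e^k,x]\in\fu$.

\emph{Step 5: choice of $\varphi$.} The parabolic subgroup with Lie algebra $\g_{\ge0}$ has finitely many orbits on $G/B$. So the map $(\psi,z)\mapsto\fb_{\psi(z)}$ sends a dense open subset of $\Lambda\times\C$ into a single orbit. Choose $\varphi$ such that $(\varphi,z)$ lies in this subset for almost all $z$. For these $z$, the derivative of $\psi\mapsto\fb_{\psi(z)}$ at $\varphi$ has image $(\fq+\fb_e)/\fb_e$, by \eqref{values}. This image lies in the tangent space $(\g_{\ge0}+\fb_e)/\fb_e$ of the orbit, which completes the proof of (a).
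\end{proof}

The skew-symmetric case needs two more lemmas. Let $\langle\cdot,\cdot\rangle$ be the symmetric form on $V=\C^n$. The first lemma uses the isospectral deformations familiar from the theory of spectral curves \cite{Bea}.

\begin{lemma}\label{quot}
Let $\g=\mathfrak{so}_n$ and $(F,\varphi)\in\fS^\circ$. Let $W\subset V$ be a $B$-stable isotropic subspace, and put $\cM=(W^\perp/W)_F$. Then $\langle\varphi^mv,v\rangle=0$ for all $v\in H^0(\cM(-2))$ and all $m\ge0$.
\end{lemma}

\begin{proof}
For odd $k$, the section $\varphi^k$ of $\fb_F(kd)$ commutes with $\varphi$. It defines a map of complexes $\cO(-kd)\to\cL$. The composition
\[
H^1(\cO(-kd))\longrightarrow\mathbb H^1(\cL)\longrightarrow H^1(\End\cM)
\]
is zero, since the second map is the Kodaira--Spencer map of $\cM$. By Serre duality, $\tr(\varphi^k\xi)=0$ for every $\xi\in H^0((\End\cM)(-2))$. Taking $\xi=v\langle w,\cdot\rangle$ gives
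\[
\langle w,\varphi^kv\rangle=0\qquad\text{for all $w\in H^0(\cM)$ and all odd $k$.}
\]

Let $\cM_{\ge j}$ be the sum of the summands of $\cM$ of degree at least $j$. We have shown that $\varphi^kv$ is orthogonal to $\cM_{\ge0}$. The form on $\cM$ is nondegenerate, so $\cM_{\ge0}^\perp=\cM_{\ge1}$, and this subbundle is isotropic. Therefore $\langle\varphi^kv,\varphi v\rangle=0$ for odd $k$, which is the claim for even $m\ge2$. For odd $m$ it follows from skew-symmetry, and for $m=0$ from $H^0(\cO(-4))=0$.
\end{proof}

The second lemma concerns constant matrices. A regular nilpotent $e\in\mathfrak{so}_n$ has Jordan type $(n)$ for odd $n$, and $(n-1,1)$ for even $n$. Let $h\in\mathfrak{so}_n$ be half the semisimple element of an $\mathfrak{sl}_2$-triple through $e$, so that $[h,e]=e$. Let $V^a$, $a\in\mathbb Z$, be the eigenspaces of $h$. The following facts are immediate from the Jordan type.
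\begin{itemize}
\item We have $eV^a\subset V^{a+1}$, and the form pairs $V^a$ with $V^{-a}$.
\item We have $\dim V^a\le1$ for $a\ne0$, and $\dim V^0\le2$.
\item The spaces $V^{\ge a}=\bigoplus_{b\ge a}V^b$ are $\fb_e$-stable.
\end{itemize}
The \emph{order} of a nonzero vector is the largest $a$ for which it lies in $V^{\ge a}$. Note that
\begin{equation}\label{order}
\langle v,e^{-2a}v\rangle\ne0\qquad\text{if $v$ has order $a<0$.}
\end{equation}
We write $v\wedge u\in\mathfrak{so}_n$ for the map $p\mapsto\langle u,p\rangle v-\langle v,p\rangle u$.

\begin{lemma}\label{plane}
Let $v,u$ span an isotropic plane and have orders $a<b$, with $a<0$. Put $x=v\wedge u$. Suppose that $e+sx$ and $e+s[e^k,x]$ are nilpotent for all $s\in\C$ and all odd $k$. Then $a+b>0$.
\end{lemma}

\begin{proof}
Conjugate these matrices by $t^h$, divide by $t$, rescale $s$, and let $t\to0$. The hypotheses pass to the components of $v$ and $u$ in $V^a$ and $V^b$. So we may assume $v\in V^a$ and $u\in V^b$. Isotropy excludes $a+b=0$.

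Suppose that $m=-a-b$ is positive. The vector $e^mv\in V^{-b}$ is nonzero by \eqref{order}, since $m<-2a$. Moreover,
\[
c=\langle u,e^mv\rangle\ne0.
\]
This is clear for $b\ne0$. For $b=0$, the vector $u$ spans its own orthogonal in the plane $V^0$, while $e^mv$ is not isotropic by \eqref{order}.

If $b\ge0$, then $e+x$ preserves both $V^{\ge a}$ and $V^{\ge1-b}+\C u$. The quotient has the basis $v,ev,\dots,e^mv$. On it, $e+x$ sends each basis vector to the next one, and the last one to $cv$. So $e+x$ is not nilpotent.

Now let $b<0$. The coefficient of $s$ in $\tr(e+sx)^{m+1}$ is $(m+1)(1-(-1)^m)c$. It must vanish, so $m$ is even, and hence $b\ge a+2$. Consider
\[
y=[e^{m-1},x]=e^{m-1}v\wedge u+v\wedge e^{m-1}u.
\]
It maps $V^j$ into $V^{j-1}$, and it vanishes on $V^j$ unless $j\in\{a+1,b+1,-b,-a\}$. Neither $a$ nor $a+2$ belongs to this set, so $e+y$ preserves $V^{\ge a}$ and $V^{\ge a+2}$. On the two-dimensional quotient it acts by $v\mapsto ev\mapsto\pm cv$. So $e+y$ is not nilpotent. Both cases contradict the hypothesis.
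\end{proof}

\section{Generic nilpotent general, Hamiltonian and skew-symmetric matrix polynomials}\label{sec:main}

From now on $\g$ is $\mathfrak{sl}_n$ with $n\ge2$, or $\mathfrak{sp}_n$ with $n$ even (Hamiltonian matrices), or $\mathfrak{so}_n$ with $n\ge5$ (skew-symmetric matrices). It acts on $V=\C^n$. To treat the cases together, we call every subspace of $V$ isotropic when $\g=\mathfrak{sl}_n$. The inequalities $\gamma_i\ge0$ enter through the following lemma.

\begin{lemma}\label{degree}
An isotropic subspace that is invariant under a regular nilpotent $e\in\g$ is $\fb_e$-stable. If $(F,\varphi)$ is a flagged pair of admissible type, then every isotropic $\varphi$-invariant subbundle of $V_F$ equals $W_F$ for a $B$-stable subspace $W$, and has degree at most $0$.
\end{lemma}

\begin{proof}
The stabilizer of the subspace is a parabolic subalgebra containing $e$. So it contains a Borel subalgebra through $e$, which must be $\fb_e$.

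By continuity, a subbundle as in the statement is then $\fb_F$-stable at every point. The weights of $T$ on $V$ are distinct, so there are finitely many $B$-stable subspaces. Hence the subbundle is $W_F$ for one of them. The weight $\chi$ of the $B$-stable line $\bigwedge^{\dim W}W$ is dominant, and $\deg W_F=-\chi(\gamma)\le0$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a classical simple Lie algebra and let $d\ge1$. Then $\NIL_d^\gamma(\g)$ is nonempty for every admissible $\gamma$, and
\[
\NIL_d(\g)=\bigcup_{\gamma\ \mathrm{admissible}}\overline{\NIL_d^\gamma(\g)}
\]
is the decomposition into distinct irreducible components, each of dimension $(d+2)N$. The number of components is the number of distinct dominant weights of the irreducible representation of the Langlands dual algebra with highest weight $d\rho^\vee$.
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, it suffices to prove that $\nu=0$ in Section \ref{sec:patterns}. Suppose that $\nu\ne0$. Take $\varphi$, $\fu$ and $\fq$ from Proposition \ref{key}. Below, $z$ is a point at which that proposition holds, and $e=\varphi(z)$.

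Let $V=\bigoplus V_j$ be the grading defined by $\nu$, so that $V_F=\bigoplus V_j\otimes\cO(j)$. Put
\[
U=V_{\ge1},\qquad \delta=\sum_{j\ge1}j\dim V_j>0.
\]
The subspace $U$ is isotropic. Any subspace $Y$ with $U\subset Y\subset V_{\ge0}$ defines a subbundle $\cY\subset V_F$ of degree $\delta$.

\emph{Step 1. If $U'\subset U$ is a subspace and $W=\C[e]U'$ is isotropic, then}
\begin{equation}\label{const}
U+W=U+\fq U'\subset V_{\ge0}.
\end{equation}
Put $Y=U+\fq U'$. It lies in $V_{\ge0}$ because $\fq\subset\g_{\ge-1}$. The space $W$ is $\fb_e$-stable by Lemma \ref{degree}, so Proposition \ref{key}(a) gives $Y\subset U+W$. We must show that $W\subset Y$. For $\mathfrak{sl}_n$ this holds because $e^k\in\fz(e)\subset\fq$ for all $k\ge1$.

In the other cases, let $\varepsilon=1$ if the form on $V$ is symmetric, and $\varepsilon=-1$ if it is skew-symmetric. For $u,w\in V$ define $y_{u,w}\in\g$ by
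\[
y_{u,w}(p)=\langle w,p\rangle u-\varepsilon\langle u,p\rangle w.
\]
Then
\begin{equation}\label{pairing}
\tr(Xy_{u,w})=2\langle w,Xu\rangle\qquad\text{for }X\in\g.
\end{equation}
Take $u\in U'$ and $w\in Y^\perp$. By \eqref{pairing} we have $y_{u,w}\in\fq^\perp=\fu$, so $e+y_{u,w}$ is nilpotent by Proposition \ref{key}(b). Since $W$ is isotropic and contains $u$, this matrix preserves $W$ and acts on it as $e+u\langle w,\cdot\rangle$. The characteristic polynomial of the restriction is
\[
\zeta^{\dim W}\Big(1-\sum_{k\ge0}\langle w,e^ku\rangle\,\zeta^{-k-1}\Big).
\]
Therefore $\langle w,e^ku\rangle=0$ for all $k$. This gives $W\subset Y$ and proves \eqref{const}.

\emph{Step 2. The space $\C[e]U$ is isotropic for at most finitely many $z$.} Otherwise, \eqref{const} with $U'=U$ shows that it equals the constant subspace $Y=U+\fq U$ for infinitely many $z$. Then $\cY$ is an isotropic $\varphi$-invariant subbundle of degree $\delta>0$, contrary to Lemma \ref{degree}.

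For $\mathfrak{sl}_n$ every subspace is isotropic, so this case is proved.

\emph{Step 3. The Hamiltonian case.} For $u\in U$ we have $y_{u,u}\in\g_{\ge2}\subset\fu$. For odd $k$ we have $e^k\in\fz(e)\subset\fq$, so \eqref{pairing} gives $\langle u,e^ku\rangle=0$. For even $k$ this equality is automatic. Thus $\C[e]u$ is isotropic. Since $e$ has a single Jordan block, $\C[e]u$ lies in the Lagrangian subspace $\ker e^{n/2}$. So $\C[e]U$ is isotropic for almost all $z$, contrary to Step 2.

\emph{Step 4. The skew-symmetric case.} In the standard coordinates, the entries of $\nu\in Q^\vee$ have even sum. Hence $\delta$ is even, and $\delta\ge2$.

Let $a$ be the smallest order, with respect to $e$, of a vector of $U$. If $a\ge0$, then $U+V^{\ge1}$ is isotropic and $e$-invariant. By Step 2, we may therefore assume $a<0$ after discarding finitely many $z$. Then $U'=U\cap V^{\ge a+1}$ is a hyperplane of $U$.

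For $v\in U\setminus U'$ and nonzero $u\in U'$, we have $v\wedge u\in\g_{\ge2}$. By Proposition \ref{key}(b) and (c), Lemma \ref{plane} applies, and $u$ has order greater than $-a$. Consequently
\begin{equation}\label{hyper}
W=\C[e]U'\subset V^{\ge1-a}=(V^{\ge a})^\perp .
\end{equation}
In particular, $W$ is isotropic and orthogonal to $U$, and $W\cap U=U'$.

We claim that
\begin{equation}\label{indep}
U'=\{u\in U:\ \langle\fq u,\fq U\rangle=0\}.
\end{equation}
Proposition \ref{key}(a) and the inclusion $\fq\subset\g_{\ge-1}$ give
\[
\fq U'\subset U+V^{\ge1-a},\qquad \fq U\subset V_{\ge0}\cap V^{\ge a}=U^\perp\cap V^{\ge a}.
\]
These two spaces are orthogonal. Conversely, if $v\in U\setminus U'$, then $\langle ev,e^{-2a-1}v\rangle\ne0$ by \eqref{order}, and both $e$ and $e^{-2a-1}$ lie in $\fq$. This proves \eqref{indep}. It follows that $U'$ does not depend on $z$.

Fix $v\in U\setminus U'$. By \eqref{const} and \eqref{hyper}, the constant subspace $Y=U+\fq U'$ is isotropic and equals $W\oplus\C v$ for almost all $z$. Let $\cW\subset V_F$ be the subbundle whose generic fibre is spanned by the vectors $\varphi^ku$, with $u\in U'$ and $k\ge0$. It is isotropic and $\varphi$-invariant, and $\cW\subset\cY\subset\cW^\perp$. By Lemma \ref{degree}, it is associated with a $B$-stable subspace, and the line bundle $\cY/\cW$ has degree
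\[
\delta-\deg\cW\ge2.
\]
So $(\cY/\cW)(-2)$ has a nonzero section. At almost all points this section is a nonzero multiple of the class of $v$. Lemma \ref{quot} now gives $\langle\varphi^mv,v\rangle=0$ for all $m$, which contradicts \eqref{order}.

Hence $\nu=0$ in all cases.
\end{proof}

For general matrices, the theorem can be stated in terms of minimal indices.

\begin{corollary}\label{typeA}
The irreducible components of the set of $n\times n$ nilpotent matrix polynomials of grade $d$ have dimension $(d+2)\binom n2$. They are in bijection with the integer sequences $s_1\le\dots\le s_n$ such that
\begin{equation}\label{landau}
\gamma_k:=s_1+\dots+s_k-d\binom k2\ge0\quad(1\le k<n),\qquad s_1+\dots+s_n=d\binom n2.
\end{equation}
A generic member $P$ of the corresponding component has the following properties.
\begin{enumerate}
\item[(a)] For $1\le k<n$, the power $P^k$ has normal rank $n-k$. Its right minimal indices add up to $\gamma_k$, and its left minimal indices add up to $\gamma_{n-k}$.
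\item[(b)] The complete eigenstructure of $P$ consists of one right minimal index $s_1$, one left minimal index $d(n-1)-s_n$, and $s_n-s_1$ simple eigenvalues.
\end{enumerate}
\end{corollary}

\begin{proof}
The reduction $F$ is the flag of subbundles $\cV_k=\ker P^k\subset\cO^n$, and $\deg\cV_k=-\gamma_k$. A minimal basis of $\ker P^k$ is a splitting of $\cV_k$, so the right minimal indices add up to $\gamma_k$. The left null-space of $P^k$ is the annihilator of $\cV_{n-k}$, which has degree $-\gamma_{n-k}$. This proves (a).

Put $\gamma_0=\gamma_n=0$ and $s_k=d(k-1)+\gamma_k-\gamma_{k-1}$. Then $d-\alpha_k(\gamma)=s_{k+1}-s_k$. So \eqref{adm} is equivalent to the stated conditions on $s$, and the bijection follows from Theorem \ref{main}.

The adjugate of $P$ is $\pm P^{n-1}$. It factors through the map
\[
\cO^n/\cV_{n-1}\longrightarrow\cV_1((n-1)d)
\]
given by $\sigma_1\cdots\sigma_{n-1}$. This binary form, of degree $s_n-s_1$, is therefore the greatest common divisor of the homogenized minors of $P$ of order $n-1$. The condition that its roots are simple is open on $\fS_\gamma$, and it holds for some split pairs. By Lemma \ref{irr} it holds generically. Together with (a) for $k=1$, this proves (b).
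\end{proof}

By the theorem of Landau \cite{Lan} and its extension by Moon \cite{Moo}, the sequences in Corollary \ref{typeA} are the score sequences of tournaments in which any two players meet $d$ times. The transitive tournament has $\gamma=0$ and gives the triangularizable polynomials. The eigenstructure of $P$ alone does not determine the component: for $5\times5$ pencils, the sequences $(1,1,2,3,3)$ and $(1,2,2,2,3)$ give the same generic Kronecker structure.

In the structured cases, write $\gamma=(c_1,\dots,c_\ell)\in\mathbb Z^\ell$ in the standard coordinates. The $k$-th member of the isotropic flag of $P$ then has degree $-(c_1+\dots+c_k)$. The components correspond to the sequences that have nonnegative partial sums, satisfy $c_k-c_{k+1}\le d$ for $k<\ell$, and meet the conditions in the following table.
\[
\begin{array}{l|l}
\g&\text{further conditions}\\ \hline
\mathfrak{sp}_{2\ell}&2c_\ell\le d\\
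\mathfrak{so}_{2\ell+1}&c_\ell\le d,\quad \sum c_k\text{ even}\\
\mathfrak{so}_{2\ell}&c_{\ell-1}+c_\ell\le d,\quad c_\ell\le c_1+\dots+c_{\ell-1},\quad\sum c_k\text{ even}
\end{array}
\]
For example, the sets of nilpotent skew-symmetric pencils of sizes $5,6,7,8$ have $2,4,8,14$ components. By contrast, a bound on the rank of a skew-symmetric pencil always defines an irreducible set \cite{DmDo}.

\section{Conclusions and future work}\label{sec:concl}

We have determined the irreducible components of the variety of nilpotent polynomials of any fixed grade with coefficients in a classical Lie algebra, and in particular those of its nilpotent bicone. The elementary necessary conditions \eqref{adm} on the degrees of the invariant flag are sufficient, and each solution gives exactly one component.

The exceptional algebras are not settled here. Theorem \ref{upper} bounds the number of their components, and Proposition \ref{G2} shows that the bound can be strict. Parts (a) and (b) of Proposition \ref{key} hold in every type, so they may help to identify the admissible types that do not occur. It would also be natural to study matrix polynomials with a smaller bound on the nilpotency index, such as $P^m=0$ with $m<n$. The upper bound on dimensions in Lemma \ref{dim} extends to these sets, but counting equations no longer gives a matching lower bound.

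\end{document}
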